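\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bM}{\overline{\mathbb{M}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{u_{\mathsf h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}^{d-1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
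\DeclareMathOperator{\supp}{supp}

\title[Poisson and Stokes equations with arbitrary stationary holes]{Homogenization for the Poisson and Stokes equations in randomly perforated domains with arbitrary stationary holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Poisson and the Stokes equations in a bounded open subset of $\R^d$, $d\ge3$, from which critically rescaled compact sets are removed. The positions and shapes of these holes form a stationary marked point process, on which nothing else is assumed. We prove that the solutions converge almost surely. If the mean harmonic capacity per unit volume is finite, the limit solves the equation with the Cioranescu--Murat term or the Brinkman equations, respectively. If it is infinite, the solutions tend to zero. For the Poisson equation this removes the moment condition on the diameters of the holes required in earlier work. For the Stokes equations the result is new even for Poisson distributed balls, where a moment of order strictly larger than $d-2$ was needed. The key step is deterministic: the Stokes capacity of every compact set is at most a dimensional constant times its harmonic capacity.
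\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\eps\downarrow0$ of the two Dirichlet problems
\begin{equation}\label{eq:eps}
\text{(P)}\ \begin{cases}-\Delta u_\eps=f&\text{in }D^\eps\\ u_\eps=0&\text{on }\partial D^\eps,\end{cases}
\qquad\quad
\text{(S)}\ \begin{cases}-\Delta u_\eps+\nabla p_\eps=f,\quad \dv u_\eps=0&\text{in }D^\eps\\ u_\eps=0&\text{on }\partial D^\eps.\end{cases}
\end{equation}
Given a bounded open set $D\subset\R^d$, $d\ge3$, random points $z_i\in\R^d$ and random compact sets $K_i\subset\R^d$, the perforated domain is
\begin{equation}\label{eq:holes}
D^\eps:=D\setminus H^\eps,\qquad H^\eps:=\bigcup_{\eps z_i\in D}\bigl(\eps z_i+\eps^{\frac d{d-2}}K_i\bigr).
\end{equation}
For identical holes on a lattice, Cioranescu and Murat \cite{CM} and Allaire \cite{Allaire} showed that the limit equations are
\begin{equation}\label{eq:hom}
-\Delta\uh+C_0\uh=f\qquad\text{and}\qquad-\Delta\uh+\bM\uh+\nabla p_{\mathsf h}=f,\quad\dv\uh=0,
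\end{equation}
respectively. The number $C_0$ is the density of harmonic capacity of the holes, and the matrix $\bM$ is their density of Stokes capacity.

Our main result determines the almost sure limit of both problems for \emph{every} stationary process $\{(z_i,K_i)\}$. If $C_0<\infty$, then $\bM$ is finite too and $u_\eps\wto\uh$. If $C_0=\infty$, then $u_\eps\to0$. We need no mixing, no moment of the number of points, and no condition on the diameter, regularity or connectedness of the holes.

\medskip

The study of (P) with random holes goes back to \cite{MK,PV}; random shapes of bounded size on a lattice are treated in \cite{CaMe}. Our starting point is the theorem of Giunti, H\"ofer and Vel\'azquez \cite{GHV}. It concerns balls whose radii $\rho_i$ satisfy
\begin{equation}\label{eq:moment}
\langle\rho^{d-2}\rangle<\infty,
\end{equation}
and it requires a quantitative mixing condition, short-range correlations of the radii and a second moment for the number of centres. Nonlinear versions are given in \cite{SZZ}, and rates under higher moments in \cite{Giunti}. The mixing condition has since been replaced by the ergodic theorem: by Ba\c{s}tu\u{g} \cite{Bastug} for the Neumann sieve, by Deangelis, Focardi and Zeppieri \cite{DFZ} for fractional obstacle problems, and by Sato \cite{Sato} for (P). Sato's theorem is the most general result on (P) that we know. It allows compact holes of any shape, provided that they lie in balls whose radii satisfy a conditional form of \eqref{eq:moment}. We remove this proviso.

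Less is known about (S). Giunti and H\"ofer \cite{GH} derived the Brinkman equations for Poisson distributed balls with i.i.d.\ radii such that $\langle\rho^{d-2+\beta}\rangle<\infty$ for some $\beta>0$. As they explain, the obstacle to $\beta=0$ is that the subadditivity of the harmonic capacity, which disposes of clusters of holes in \cite{GHV}, is not available for the Stokes capacity. They use the extra moment to bound the number of comparable balls in a cluster. We prove instead that the two capacities are comparable on all compact sets, so that the Stokes capacity is subadditive up to a constant. Lower bounds for the Stokes capacity by the harmonic one are known \cite{Bresch,BWGH}; we have not found the converse inequality in the literature. We do not study the pressure or rates of convergence.

\subsection{Main ideas and organisation of the paper}
As in \cite{GHV}, we separate good holes, which are isolated and of bounded size, from bad ones, whose total capacity is small. We argue with energies and not with the equation. The lower bound for the energy then ignores the bad holes, and for (P) the upper bound only requires multiplying a test function by a cut-off.

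For (S) we must make a divergence-free field vanish on an arbitrary set of small capacity. We do so scale by scale. The difficulty is that diverting a flow around an obstacle accelerates it nearby, and this could accumulate over many scales. It does not, because flux has the dimension of an area, $d-1$, whereas capacity has dimension $d-2$. An obstacle of unit size can be bypassed by raising the speed by about $L^{1-d}$ up to distance $L$. This is much less than its Newtonian potential $L^{2-d}$ at that distance. We therefore keep the speed below a bound of the form $(1-cU)_+$, where $U$ is the equilibrium potential of the set resolved at the current scale. The slowing down at one scale then pays for the acceleration at the next. Each bypass is obtained from the continuous max-flow min-cut principle \cite{Strang}.

Section \ref{s:setting} contains the statements and some examples. In Section \ref{s:proof} we prove the homogenization theorem, given suitable oscillating test functions. These are built in Section \ref{s:test}, first for (P) and then for (S). The truncation of divergence-free fields is proved in Section \ref{s:trunc}, which is independent of the other sections. Section \ref{s:aux} collects two auxiliary lemmas.

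\section{Setting and main results}\label{s:setting}

Let $d\ge3$ and let $D\subset\R^d$ be open and bounded. Let $\{(z_i,K_i)\}$ be a marked point process on $\R^d$ whose marks are non-empty compact subsets of $\R^d$, with the Hausdorff metric. We assume:
\begin{itemize}
\item the points $z_i$ are distinct and form a locally finite set;
\item the law of the process is invariant under $\{(z_i,K_i)\}\mapsto\{(z_i+k,K_i)\}$ for all $k\in\Z^d$.
\end{itemize}
We write $\langle\cdot\rangle$ for the expectation and $\cI$ for the $\sigma$-algebra of events invariant under these shifts.

The two problems are treated together. A function is called \emph{admissible} if it is smooth and scalar in case (P), and if it is a smooth divergence-free vector field in case (S). For an open set $O$, let $\cD(O)$ be the space of admissible functions with compact support in $O$, and let $V(O)$ be its closure in $H^1_0(O)$. Functions are extended by zero. For $f\in H^{-1}(D)$, the solution of \eqref{eq:eps} is the unique $u_\eps\in V(D^\eps)$ such that
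\begin{equation}\label{eq:weak}
\int\nabla u_\eps:\nabla v=(f,v)\qquad\text{for all }v\in V(D^\eps).
\end{equation}

For a compact set $K$, and $\xi\in\R$ in case (P) or $\xi\in\R^d$ in case (S), define the symmetric matrix $\M(K)$ by
\begin{equation}\label{eq:cap}
\xi\cdot\M(K)\xi:=\inf\Bigl\{\int_{\R^d}|\nabla\phi|^2:\ \phi\in\cD(\R^d),\ \phi=\xi\text{ near }K\Bigr\}.
\end{equation}
The right-hand side is quadratic in $\xi$, since the minimizer in the completion of the set of competitors is an orthogonal projection and depends linearly on $\xi$. In case (P), $\M(K)$ is the harmonic capacity $\Cp(K)$. In case (S) it is the Stokes capacity. In both cases $\M$ is monotone in $K$, and $\M(x+aK)=a^{d-2}\M(K)$. We set
\[
C_0:=\Bigl\langle\sum_{z_i\in[0,1)^d}\Cp(K_i)\Bigm|\cI\Bigr\rangle\in[0,\infty],\qquad
\bM:=\Bigl\langle\sum_{z_i\in[0,1)^d}\M(K_i)\Bigm|\cI\Bigr\rangle\quad\text{on }\{C_0<\infty\}.
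\]
For an ergodic process these quantities are deterministic.

\begin{thm}\label{t:main}
In both cases (P) and (S), the following holds almost surely, for every $f\in H^{-1}(D)$, as $\eps\downarrow0$.
\begin{itemize}
\item[(i)] If $C_0<\infty$, then $u_\eps\wto\uh$ in $H^1_0(D)$, where $\uh\in V(D)$ is the solution of \eqref{eq:hom}, that is,
\[
\int\nabla\uh:\nabla v+\int v\cdot\bM\uh=(f,v)\qquad\text{for all }v\in V(D).
\]
\item[(ii)] If $C_0=\infty$, then $u_\eps\to0$ strongly in $H^1_0(D)$.
\end{itemize}
\end{thm}

That $\bM$ is well defined in case (S) is a consequence of our second result.

\begin{thm}\label{t:cap}
There is $C=C(d)$ such that the Stokes capacity of every compact set $K\subset\R^d$ satisfies
\[
\Cp(K)|\xi|^2\le\xi\cdot\M(K)\xi\le C\Cp(K)|\xi|^2\qquad\text{for all }\xi\in\R^d.
\]
In particular $\M(K_1\cup\dots\cup K_N)\le C\sum_j\M(K_j)$ for all compact sets $K_1,\dots,K_N$.
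\end{thm}

\subsection{Some examples}
\begin{itemize}
\item[(a)] \emph{Balls.} If $K_i=\overline{B}_{\rho_i}$, then $C_0=(d-2)\cH(S^{d-1})\langle\sum_{z_i\in[0,1)^d}\rho_i^{d-2}\mid\cI\rangle$. This is the constant of \cite{GHV}, now obtained for any stationary process of centres and radii. For Poisson centres of intensity $\lambda$ and i.i.d.\ radii in $d=3$, we get the Brinkman term $6\pi\lambda\langle\rho\rangle\uh$ whenever $\langle\rho\rangle<\infty$. This is the case $\beta=0$ of \cite{GH}, and by (ii) the condition is necessary for a non-trivial limit. Remark \ref{r:space} shows that for balls one may equally use the solution space of \cite{GH}.
\item[(b)] \emph{Long fibres.} In $d=3$, a cylinder of length $\rho\ge2$ and radius $\rho e^{-\rho}$ has capacity bounded independently of $\rho$. For Poisson centres and i.i.d.\ cylinders, (i) therefore applies whatever the law of $\rho$. If $\langle\rho\rangle=\infty$, these holes are not covered by \cite{Sato}.
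\item[(c)] \emph{Clusters.} The centres may form chains or shells of any size, with radii that depend on the cluster in any way. Even the mean number of centres per unit volume may be infinite.
\end{itemize}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We write $A\lesssim B$ if $A\le CB$ with $C=C(d)$, and $\|\cdot\|_q$ for the norm of $L^q(\R^d)$. We abbreviate
\[
a:=\eps^{\frac d{d-2}},\qquad x_i:=\eps z_i,\qquad H_i:=x_i+aK_i,\qquad Q_r(x):=x+(-r,r)^d,\qquad Q_r:=Q_r(0).
\]
For a compact set $K$, let $K^m$ be the union of the closed dyadic cubes of side $2^{-m}$ that meet $K$. By \eqref{eq:cap}, $\M(K^m)\downarrow\M(K)$ as $m\to\infty$; this also shows that $\M$ is measurable. The \emph{good holes} of level $m\in\N$ are those with index in
\[
G_m:=\bigl\{i:\ K_i\subset B_m,\ \ |z_i-z_j|\ge\tfrac1m\text{ for all }j\ne i,\ \ \Cp(K_i^m)\le2\Cp(K_i)\bigr\}.
\]
These sets increase with $m$, and their union contains every $i$ with $\Cp(K_i)>0$. Let $G_m^\eps:=\{i\in G_m:x_i\in D\}$. From now on we fix a realization for which the laws of large numbers in Lemma \ref{l:lln} hold. Theorem \ref{t:main} follows from the next two lemmas.

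\begin{lem}\label{l:test}
Let $C_0<\infty$ and $v\in\cD(D)$. There are $v_\eps\in\cD(D^\eps)$ such that $v_\eps\wto v$ in $H^1_0(D)$ and
\[
\limsup_{\eps\downarrow0}\int|\nabla v_\eps|^2\le\int|\nabla v|^2+\int v\cdot\bM v.
\]
\end{lem}

\begin{lem}\label{l:lower}
Let $w_\eps\in V(D^\eps)$ and $w_\eps\wto w$ in $H^1_0(D)$ along a sequence $\eps\downarrow0$. If $C_0=\infty$, then $w=0$. If $C_0<\infty$, then along this sequence
\[
\liminf\int|\nabla w_\eps|^2\ge\int|\nabla w|^2+\int w\cdot\bM w.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:weak} the functions $u_\eps$ are bounded in $V(D)$. Let $u\in V(D)$ be their weak limit along some sequence. If $C_0=\infty$, then $u=0$ by Lemma \ref{l:lower}, and so $\|\nabla u_\eps\|_2^2=(f,u_\eps)\to0$.

Let $C_0<\infty$. Put $J(w):=\frac12\int|\nabla w|^2-(f,w)$ and $J_{\mathsf h}(w):=J(w)+\frac12\int w\cdot\bM w$. Since $u_\eps$ minimizes $J$ on $V(D^\eps)$, the two lemmas give, for every $v\in\cD(D)$,
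\[
J_{\mathsf h}(u)\le\liminf J(u_\eps)\le\limsup J(v_\eps)\le J_{\mathsf h}(v).
\]
Hence $u$ is the unique minimizer $\uh$ of $J_{\mathsf h}$ on $V(D)$, and the whole family converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lower}]
The selection of annuli below is that of Ansini and Braides \cite{AB}. By density we may assume $w_\eps\in\cD(D^\eps)$. Fix $m,N\in\N$. For $i\in G_m^\eps$ let $B_i':=B_{4^Nma}(x_i)$ and $B_i'':=B_{\eps/2m}(x_i)$. The balls $B_i''$ are disjoint, and $B_i'\subset B_i''$ for small $\eps$. Among the $N$ annuli $B_{2\rho}(x_i)\setminus\overline B_\rho(x_i)$ with $\rho=2^jma$, $N\le j<2N$, choose one that carries at most the fraction $1/N$ of $\int_{B_i'}|\nabla w_\eps|^2$. Let $\xi_i$ be the mean of $w_\eps$ on it, and let $\hat w$ be the function given by Lemma \ref{l:flat}. Then $\hat w-w_\eps\in\cD(\R^d)$ equals $\xi_i$ near $H_i$. Hence
\begin{equation}\label{eq:low1}
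\eps^d\,\xi_i\cdot\M(K_i)\xi_i\le\int|\nabla(\hat w-w_\eps)|^2\le\Bigl(1+\frac CN\Bigr)\int_{B_i'}|\nabla w_\eps|^2 .
\end{equation}
Consider the seminorm $[y_i]:=(\eps^d\sum_{i\in G_m^\eps}y_i\cdot\M(K_i)y_i)^{1/2}$, and note that $\M(K_i)\lesssim m^{d-2}$. Let $\bar w_i$ be the mean of $w_\eps$ on $B_i''$, and let $\zeta\in C_c^\infty(D)$. By \eqref{eq:mean} and by Jensen's inequality,
\[
[\xi_i-\bar w_i]^2\lesssim2^{-N}\|\nabla w_\eps\|_2^2,\qquad\limsup\,[\bar w_i-\zeta(x_i)]\le C(m)\|w-\zeta\|_2 .
\]
Moreover $[\zeta(x_i)]^2\to\int\zeta\cdot\bM_m\zeta$, with $\bM_m$ as in Lemma \ref{l:lln}. Letting $\zeta\to w$ in $L^2$, we find
\begin{equation}\label{eq:low2}
\liminf\,[\xi_i]\ge\Bigl(\int w\cdot\bM_mw\Bigr)^{1/2}-C2^{-N/2}\sup\|\nabla w_\eps\|_2 .
\end{equation}
The union of the balls $B_i'$ has volume at most $C(m,N,D)(a/\eps)^d\to0$. Thus the energy of $w_\eps$ outside it has lower limit at least $\int|\nabla w|^2$. Adding \eqref{eq:low1}, using \eqref{eq:low2} and sending $N\to\infty$ gives
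\[
\liminf\int|\nabla w_\eps|^2\ge\int|\nabla w|^2+\int w\cdot\bM_mw .
\]
Both assertions follow from Lemma \ref{l:lln} as $m\to\infty$.
\end{proof}

\begin{rem}\label{r:space}
Suppose that $D$ is Lipschitz and the $K_i$ are balls. Then Theorem \ref{t:main} for (S) also holds with the possibly larger space $\{w\in H^1_0(D^\eps):\dv w=0\}$ in place of $V(D^\eps)$. Indeed, weak limits still belong to $V(D)$ \cite[Section III.4]{Galdi}, and Lemma \ref{l:test} is unaffected. In \eqref{eq:low1}, the field $\hat w-w_\eps$ is now only in $H^1$ and equals $\xi_i$ on the ball $H_i$. Dilating it slightly about $x_i$ and mollifying gives competitors for \eqref{eq:cap}, so \eqref{eq:low1} remains true.
\end{rem}

\section{Construction of the oscillating test functions (Proof of Lemma \ref{l:test})}\label{s:test}

Let $C_0<\infty$ and $v\in\cD(D)$; we may assume $|v|\le1$. In this section all objects depend on $m$ and $\eps$, and $\eps$ is small depending on $m$. We write $X=o(1)$ if $\lim_{m\to\infty}\limsup_{\eps\downarrow0}|X|=0$. By a diagonal argument it suffices to find, for large $m$, functions $v_\eps\in\cD(D^\eps)$ such that
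\begin{equation}\label{eq:goal}
\|v_\eps-v\|_2=o(1),\qquad\|\nabla v_\eps\|_2^2\le\int|\nabla v|^2+\int v\cdot\bM v+o(1).
\end{equation}
Let $H_b$ be the union of the \emph{bad holes}, namely the $H_i$ with $x_i\in D$ and $i\notin G_m$. By subadditivity and \eqref{eq:tail}, $\Cp(H_b)=o(1)$. We first deal with the good holes.

\begin{lem}\label{l:good}
There are $R=R(m)\ge1$ and $\delta=\delta(m)\in(0,1)$ with the following property. Let $v^1$ be admissible and supported in a fixed bounded set, with $\|v^1\|_\infty\le A$ for a fixed $A\ge1$ and $\|\nabla(v^1-v)\|_2=o(1)$. Set $B_i:=B_{2Ra}(x_i)$ for $i\in G_m^\eps$. Then there is an admissible $v^2$ which satisfies \eqref{eq:goal} and
\begin{itemize}
\item[(a)] $v^2=v^1$ outside $\bigcup B_i$, and $v^2=0$ in every $B_i$ in which $v^1$ vanishes identically;
\item[(b)] $v^2=0$ in $H_i+Q_{\delta a}$ for all $i\in G_m^\eps$;
\item[(c)] $\|v^2\|_\infty\lesssim RA$, and $\|v^2\|_\infty\lesssim A$ in case (P).
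\end{itemize}
\end{lem}

\begin{proof}
Only finitely many sets $K^m$ arise from compact sets $K\subset B_m$. For each of them choose a linear map $\xi\mapsto\phi_\xi\in\cD(\R^d)$ with $\phi_\xi=\xi$ near $K^m$ and $\|\nabla\phi_\xi\|_2^2\le(1+\frac1m)\xi\cdot\M(K^m)\xi$. In case (P) we can arrange that $0\le\phi_1\le1$. Choose $R$ and $\delta$ such that, for all these maps, $\supp\phi_\xi\subset B_R(0)$, $|\phi_\xi|\le R|\xi|$, and $\phi_\xi=\xi$ in $K^m+Q_\delta$.

The balls $B_i$ are disjoint, and their total volume tends to zero with $\eps$. Apply Lemma \ref{l:flat} to $v^1$ in each of them, with $\rho=Ra$. We obtain $\hat v$, equal to a constant $\xi_i$ in $B_{Ra}(x_i)$, with $|\xi_i|\le A$, $\|\hat v\|_\infty\lesssim A$ and
\[
\|\nabla(\hat v-v^1)\|_2^2\lesssim\int_{\bigcup B_i}|\nabla v^1|^2=o(1).
\]
Put $v^2:=\hat v-\sum_i\phi^i_{\xi_i}((\cdot-x_i)/a)$, where $\phi^i$ is the map chosen for $K_i^m$. Then (a)--(c) hold, and $\|v^2-v\|_2=o(1)$. Since $\nabla\hat v=0$ on the supports of the correctors,
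\[
\|\nabla v^2\|_2^2\le\|\nabla v\|_2^2+o(1)+\Bigl(1+\frac1m\Bigr)\eps^d\sum_{i\in G_m^\eps}\xi_i\cdot\M(K_i^m)\xi_i .
\]
With $v(x_i)$ in place of $\xi_i$, the last term is $\int v\cdot\bM v+o(1)$ by Lemma \ref{l:lln}. Also $\M(K_i^m)\lesssim\Cp(K_i)$ for $i\in G_m$, by Theorem \ref{t:cap}. It therefore remains to show that
\begin{equation}\label{eq:xi}
\eps^d\sum_{i\in G_m^\eps}\Cp(K_i)\,|\xi_i-v(x_i)|^2=o(1).
\end{equation}
Fix $k$ and let $m\ge k$. As $\eps\downarrow0$, the indices $i\notin G_k$ contribute at most $(A+1)^2\eta_k$, with $\eta_k$ from \eqref{eq:tail}. For $i\in G_k$ we have $\Cp(K_i)\lesssim k^{d-2}$, and \eqref{eq:mean} applied to $e:=v^1-v$ gives
\[
\eps^d|\xi_i-v(x_i)|^2\lesssim\eps^d(Ra)^2\|\nabla v\|_\infty^2+\int_{B_{\eps/2k}(x_i)}\bigl(|\nabla e|^2+k^d|e|^2\bigr).
\]
These balls are disjoint and $\|e\|_{H^1}=o(1)$, so the indices in $G_k$ contribute $o(1)$. Since $\eta_k\to0$, this proves \eqref{eq:xi}.
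\end{proof}

\subsection{Case (P): The Poisson equation}
Apply Lemma \ref{l:good} to $v^1=v$. Choose $\omega\in C_c^\infty(\R^d;[0,1])$ with $\omega=1$ near $H_b$ and $\|\nabla\omega\|_2^2\le\Cp(H_b)+\eps=o(1)$. Then $v_\eps:=(1-\omega)v^2$ belongs to $\cD(D^\eps)$. Moreover $\|\nabla v_\eps\|_2\le\|\nabla v^2\|_2+C\|\nabla\omega\|_2$, and $\|\omega v^2\|_2=o(1)$ by Sobolev's inequality. Hence \eqref{eq:goal} holds.\qed

\begin{rem}
In \cite{Sato} the shapes may depend on $\eps$, and only the triples $(z_i,\Cp(K_i),\rho_i)$, where $K_i\subset\overline B_{\rho_i}$, are assumed to be stationary and independent of $\eps$. Our proof for (P) covers this setting, with no moment of $\rho_i$. Define $G_m$ by the separation condition, $\rho_i<m$ and $\Cp(K_i)>0$, and use $K_i$ in place of $K_i^m$. The margin $\delta$ is not needed for (P). A uniform $R(m)$ exists because the capacity of $K\subset B_m$ relative to $B_R$ is at most $(1+c(R/m))\Cp(K)$, where $c(t)\to0$ as $t\to\infty$ \cite[Lemma 2.5.1/1]{Mazya}.
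\end{rem}

\subsection{Case (S): The Stokes equations}
All measures below are non-negative, finite and compactly supported. We write $|\mu|$ for the total mass and set
\[
U^\mu(x):=\int\frac{d\mu(y)}{|x-y|^{d-2}},\qquad U_r^\mu(x):=\int\frac{d\mu(y)}{\max(|x-y|,r)^{d-2}},\qquad\cE(\mu):=\int U^\mu\,d\mu .
\]
For a compact set $F$ and $t>0$, there is a measure $\mu$, supported in the closed $t$-neighbourhood of $F$, such that
\begin{equation}\label{eq:equil}
U^\mu\le1\ \text{in }\R^d,\qquad U^\mu=1\ \text{on }F,\qquad\cE(\mu)\le|\mu|\lesssim\Cp(F)+t .
\end{equation}
One takes the equilibrium measure of a small closed neighbourhood of $F$ \cite[Chapter II]{Landkof}. Multiplication by a cut-off is replaced by the following result, which we prove in Section \ref{s:trunc}.

\begin{prop}\label{p:trunc}
There is $\Lambda=\Lambda(d)\ge1$ with the following property. Let $r>0$, let $u$ be a bounded smooth divergence-free field on $\R^d$, let $\cE(\mu)<\infty$, and let $K$ be compact. Assume that every $x\in K$ satisfies
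\begin{equation}\label{eq:alt}
u=0\ \text{ in }Q_r(x)\qquad\text{or}\qquad U^\mu(x)>\Lambda\Bigl(\sup_{Q_r(x)}|u|+U_r^\mu(x)\Bigr).
\end{equation}
Then there are a smooth divergence-free field $\tilde u$ that vanishes near $K$ and a probability density $\psi\in C_c^\infty(Q_r)$ such that
\begin{itemize}
\item[(i)] $\tilde u(x)=0$ whenever $u=0$ in $Q_r(x)$;
\item[(ii)] $|\tilde u|\le\|u\|_\infty+\Lambda U_r^\mu$;
\item[(iii)] $\tilde u-\psi*u$ has compact support, and $\|\nabla(\tilde u-\psi*u)\|_2^2\lesssim\cE(\mu)$.
\end{itemize}
\end{prop}

We use the proposition twice, once above and once below the scale $r:=\delta a$. In between we correct for the good holes.

\smallskip
\emph{Step 1. The measure.} Split $H_b=H_b^1\cup H_b^2$, where $H_b^1$ is the union of the bad holes with $H_i\subset B_{\eps/2m}(x_i)$ and $H_b^2$ is the union of the other bad holes. The set $H_b^1$ has distance at least $\eps/2m$ from every good centre. Since $\eps/a\to\infty$, for each $k$ the holes of $H_b^2$ have indices outside $G_k$ once $\eps$ is small. By \eqref{eq:tail}, $\Cp(H_b^2)\to0$ as $\eps\downarrow0$ \emph{for fixed $m$}.

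Let $\mu_1,\mu_2$ be the measures given by \eqref{eq:equil} for $H_b^1,H_b^2$ and $t=\eps/4m$. For any $b=b(m)\ge0$,
\begin{equation}\label{eq:small}
|\mu_1+b\mu_2|=o(1),\qquad\cE(\mu_1+b\mu_2)\le|\mu_1|+(2b+b^2)|\mu_2|=o(1).
\end{equation}
Let $A:=1+\Lambda$, and let $C_*=C_*(d)\ge A$ be such that Lemma \ref{l:good}(c) gives $\|v^2\|_\infty\le C_*R$. Define
\[
\mu:=\Lambda(C_*+2)(\mu_1+R\mu_2),\qquad F:=\{x:U_r^\mu(x)\ge1\}.
\]
The set $F$ is compact. Let $F^*$ be the union of $F+\overline Q_r$ and of those balls $\overline B_i$, $i\in G_m^\eps$, that meet $F+\overline Q_r$. We claim that
\begin{equation}\label{eq:nu}
U^\nu>2\Lambda\ \text{ on }F^*,\qquad\text{where }\nu:=C(d)\mu_1+C(d,m)\mu_2
\end{equation}
with suitable constants. For $j=1,2$ and all $x,y$ we have
\begin{equation}\label{eq:harnack}
U^{\mu_j}(y)\ge(1+|x-y|/r)^{2-d}\,U_r^{\mu_j}(x).
\end{equation}
This proves \eqref{eq:nu} on $F+\overline Q_r$. If $y$ lies in one of the added balls, there is $x\in F$ with $|x-y|\le(4R+\sqrt d)a$. For $\mu_2$ we use \eqref{eq:harnack}, which loses a factor depending on $m$. For $\mu_1$, note that $\supp\mu_1$ has distance at least $\eps/4m$ from the centre of the ball. Hence $|x-y|\le\dist(x,\supp\mu_1)$ for small $\eps$, and $U^{\mu_1}(y)\ge2^{2-d}U_r^{\mu_1}(x)$. This proves \eqref{eq:nu}.

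\smallskip
\emph{Step 2. Large scales and good holes.} Let $r':=(|\nu|+\eps)^{1/(d-2)}$. Then $U_{r'}^\nu\le1$, and $r'=o(1)$ by \eqref{eq:small}. By \eqref{eq:nu}, Proposition \ref{p:trunc} applies to $v$, $\nu$, $r'$ and $F^*$. It yields a field $v^1$ which vanishes on $F^*$, is supported in $\supp v+\overline Q_{r'}$, and satisfies
\[
\|v^1\|_\infty\le A,\qquad\|\nabla(v^1-v)\|_2\lesssim r'\|\nabla^2v\|_2+\cE(\nu)^{1/2}=o(1).
\]
Let $v^2$ be given by Lemma \ref{l:good}. By (a) and the definition of $F^*$, it vanishes in $F+Q_r$.

\smallskip
\emph{Step 3. Small scales.} We check \eqref{eq:alt} for $v^2$, $\mu$, $r$ and $K=H^\eps$. If $x$ lies in a good hole or in $F$, then $v^2=0$ in $Q_r(x)$. Otherwise $U_r^\mu(x)<1$, and there are two cases.
\begin{itemize}
\item If $x\in H_b^1$, then $Q_r(x)$ meets no $B_i$. So $|v^2|\le C_*$ in $Q_r(x)$, while $U^\mu(x)\ge\Lambda(C_*+2)$.
\item If $x\in H_b^2$, then $|v^2|\le C_*R$, while $U^\mu(x)\ge\Lambda(C_*+2)R$.
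\end{itemize}
Thus Proposition \ref{p:trunc} gives a field $v_\eps$ that vanishes near $H^\eps$. Its support lies within distance $o(1)$ of $\supp v$, so $v_\eps\in\cD(D^\eps)$ for large $m$ and small $\eps$. By \eqref{eq:small} and Poincar\'e's inequality, $\|v_\eps-\psi*v^2\|_{H^1}=o(1)$. Finally $\|\nabla(\psi*v^2)\|_2\le\|\nabla v^2\|_2$ and $\|\psi*v^2-v^2\|_2\lesssim r\|\nabla v^2\|_2$. Hence $v_\eps$ inherits \eqref{eq:goal} from $v^2$, and Lemma \ref{l:test} is proved.\qed

\section{Truncation of divergence-free fields (Proof of Proposition \ref{p:trunc} and Theorem \ref{t:cap})}\label{s:trunc}

In this section $\dist$ refers to the maximum norm $|\cdot|_\infty$, and all cubes are parallel to the axes.

\subsection{A single scale}
A \emph{cell} is a closed unit cube of the lattice $\Z^d$. Let $\ell\ge4$ be an integer, let $L:=\lceil2d\ell\log\ell\rceil$, and let $\theta=\theta(d)>0$ be a small constant, to be fixed in the next proof. A finite family of cells is \emph{sparse} if every closed cube of side $3\ell$ meets at most $\theta\ell^{d-1}$ of its members. For a smooth divergence-free field $u$ and a cell $q$, put
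\[
\lambda(x):=\max_{|y-x|_\infty\le2\ell}|u(y)|,\qquad\lambda_q:=\max_{\dist(y,q)\le2L}|u(y)|,\qquad N(q):=\{x:\dist(x,q)<L\}.
\]
Note that $\lambda\le\lambda_q$ in $N(q)$. The constants in the next two lemmas do not depend on $\ell$.

\begin{lem}\label{l:bypass}
Let $\cF$ be a sparse family with union $E$. Set $G:=\bigcup_{q\in\cF}N(q)$ and $s:=\sum_{q\in\cF}\lambda_q\1_{N(q)}$. There is a locally bounded field $\tilde u$, divergence-free in $\R^d$, such that almost everywhere
\[
\tilde u=u\ \text{ outside }G,\qquad\tilde u=0\ \text{ in }E,\qquad|\tilde u|\le\lambda+C(d)\,\ell^{1-d}s .
\]
\end{lem}

\begin{proof}
Let $\zeta:=\ell^{1-d}$ and $c:=(\lambda+C_1\zeta s)\1_{G\setminus E}$, with $C_1=C_1(d)$ to be chosen.

\smallskip
\emph{Step 1. Reduction to cuts.} Let $\mathcal C$ be the set of $z\in L^2(G;\R^d)$ with $|z|\le c$. Let $\mathcal N$ be the orthogonal complement in $L^2(G;\R^d)$ of $\{\nabla p|_G:p\in C_c^\infty(\R^d)\}$. It consists of the fields whose extension by zero is divergence-free. We need $u|_G\in\mathcal C+\mathcal N$. This set is convex and closed, because $\mathcal C$ is weakly compact. If it does not contain $u|_G$, the Hahn--Banach theorem gives $X\in\mathcal N^\perp$ with $\int_Gu\cdot X>\int_Gc|X|$. By density we may take $X=\nabla p$. It thus suffices to prove $\int_Gu\cdot\nabla p\le\int_Gc|\nabla p|$ for all $p\in C_c^\infty(\R^d)$. By the coarea formula and Sard's theorem, this follows from
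\begin{equation}\label{eq:cut}
\int_Gu\cdot D\1_S\le\int_{\partial S}c\,d\cH\qquad\text{for every open set $S$ with smooth compact boundary.}
\end{equation}
Fix such an $S$. Let $\sigma$ and $\tau$ be the restrictions of $\cH$ to $\partial S\setminus E$ and to $\partial E$, and let $h:=\1_{S\setminus E}$. Then $|Dh|\le\sigma+\tau$.

\smallskip
\emph{Step 2. Poor and rich blocks.} A \emph{block} is a closed cube $P$ of side $\ell$ of the lattice $\ell\Z^d$, and $3P$ is the open concentric cube of side $3\ell$. Call $P$ \emph{poor} if $\sigma(3P)\le\theta\ell^{d-1}$, and \emph{rich} otherwise. For a poor block, sparseness gives $|Dh|(3P)\le(1+2d)\theta\ell^{d-1}$. By the relative isoperimetric inequality in $3P$, there is $\kappa_P\in\{0,1\}$ such that
\begin{equation}\label{eq:iso}
\int_{3P}|h-\kappa_P|\lesssim|Dh|(3P)^{\frac d{d-1}}\lesssim\theta^{\frac1{d-1}}\,\ell\,(\sigma+\tau)(3P).
\end{equation}
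For small $\theta$ the left-hand side is less than $\ell^d/2$. Two poor blocks that touch therefore have the same value $\kappa_P$. So these values define a locally constant function $\kappa$ on the union of the poor blocks.

\smallskip
\emph{Step 3. Modification of the cut.} Let $L_0:=(d-1)\ell\log\ell$, so that $L>L_0+5\ell$. Call a block $P$ \emph{safe} if $3P$ meets $E$ and all blocks at distance at most $L_0$ from $P$ are poor. Let $Z$ be the union of the safe blocks, and set
\[
\chi:=\frac{\bigl(e^{-\dist(\cdot,Z)/\ell}-\zeta\bigr)_+}{1-\zeta},\qquad g:=(1-\chi)h+\chi\kappa ,
\]
with $\chi=0$ if $Z$ is empty. We have $\chi=1$ on $Z$, and $\supp\chi$ lies within distance $L_0$ of $Z$. Hence every block $P$ that meets $\supp\chi$ is poor and satisfies $3P\subset G$. In particular $\kappa$ is defined and locally constant near $\supp\chi$, and $g-\1_S$ has compact support in $G$. Since $\dv u=0$,
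\begin{equation}\label{eq:cut1}
\int_Gu\cdot D\1_S=\int_Gu\cdot Dg\le\int_G(1-\chi)\lambda\,d(\sigma+\tau)+\int|u|\,|h-\kappa|\,|\nabla\chi|\,dx .
\end{equation}
The last integrand vanishes almost everywhere outside the blocks that meet $\supp\chi$ and are not safe. Let $W\subset G$ be the union of the cubes $3P$ over these blocks. For such a block $P$ and any $y\in3P$,
\[
\sup_P|u|\le\lambda(y),\qquad\ell\,\|\nabla\chi\|_{L^\infty(P)}\le\frac{e^2\,e^{-\dist(y,Z)/\ell}}{1-\zeta}\le e^2\bigl(\chi(y)+2\zeta\bigr).
\]
We combine this with \eqref{eq:iso} and use that each point lies in at most $3^d$ cubes $3P$. The last term in \eqref{eq:cut1} is then at most $C\theta^{1/(d-1)}\int_W(\chi+2\zeta)\lambda\,d(\sigma+\tau)$. We fix $\theta$ so small that $C\theta^{1/(d-1)}\le1$, and obtain
\begin{equation}\label{eq:cut2}
\int_Gu\cdot D\1_S\le(1+2\zeta)\int_G\lambda\,d\sigma+2\int_{W\cup Z^c}\lambda\,d\tau .
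\end{equation}

\smallskip
\emph{Step 4. Rich blocks pay for the rest.} Suppose that $q\in\cF$ contains a point $y\in W\cup Z^c$. Then $y\in3P$ for a block $P$ that is not safe. Since $3P$ meets $E$, there is a rich block $P'$ within distance $L_0$ of $P$. We have $3P'\subset N(q)$, and so $\sigma(N(q))\ge\theta\ell^{d-1}$. As $\tau(q)\le2d$, it follows that
\[
\int_{W\cup Z^c}\lambda\,d\tau\le2d\sum_{q\in\cF}\lambda_q\,\frac{\sigma(N(q))}{\theta\ell^{d-1}}=\frac{2d}\theta\,\zeta\int s\,d\sigma .
\]
Since $\lambda\le s$ in $G$, inequality \eqref{eq:cut2} gives \eqref{eq:cut} with $C_1:=2+4d/\theta$.
\end{proof}

By averaging, we can lower the speed by a prescribed amount, with a correction proportional to that amount.

\begin{lem}\label{l:slow}
Let $\alpha_q\ge0$ be such that $\{q:\alpha_q>0\}$ is sparse, and set $\Sigma:=\sum_q\alpha_q\1_{N(q)}$. There are $C_2=C_2(d)$ and a divergence-free field $\tilde u$ such that almost everywhere
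\begin{itemize}
\item[(i)] $|\tilde u-u|\le C_2\Sigma$;
\item[(ii)] in each cell $q$, $\tilde u=0$ if $\alpha_q>\lambda_q$, and $|\tilde u|\le\lambda_q-\alpha_q+C_2\ell^{1-d}\Sigma$ if $\alpha_q\le\lambda_q$;
\item[(iii)] $\tilde u(x)=0$ if $u=0$ in $Q_{4L}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For $t\in(0,1)$ the family $\cF_t:=\{q:\alpha_q>t\lambda_q\}$ is sparse, and only finitely many different families occur. Let $\tilde u_t$ and $s_t$ be given by Lemma \ref{l:bypass} for $\cF_t$, and set $\tilde u:=\int_0^1\tilde u_t\,dt$. We have $\int_0^1s_t\,dt\le\Sigma$ and $|\tilde u_t-u|\lesssim s_t$, which gives (i). In $q$, the field $\tilde u_t$ vanishes if $t\lambda_q<\alpha_q$, and it is bounded by $\lambda_q+C\ell^{1-d}s_t$ otherwise. This gives (ii). In the situation of (iii), $\lambda(x)=s_t(x)=0$ for all $t$.
\end{proof}

\subsection{Iteration over the scales}
Set $T:=10L$. Since $T\lesssim\ell\log\ell$, we can fix $\ell=\ell(d)$ so large that
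\begin{equation}\label{eq:ell}
7^d\,T^{d-2}\,\ell^{1-d}\le\min\Bigl(\frac\theta4,\frac1{4C_2}\Bigr).
\end{equation}
This is where the gap between the exponents $d-2$ and $d-1$ is used. From now on $\ell$, $L$ and $T$ are dimensional constants.

\begin{proof}[Proof of Proposition \ref{p:trunc}]
Let $r_k:=T^{-k}r/2$ for $k\ge0$. Fix a probability density $\varphi\in C_c^\infty(Q_1)$ and let $\varphi_k:=r_k^{-d}\varphi(\cdot/r_k)$. Define
\[
\Theta_j(x,t):=r_j^{2-d}\mu(Q_t(x)),\qquad u_k^*(x):=\max_{|y-x|_\infty\le r_0-r_k}|u(y)|,
\]
\[
c_k(x):=u_k^*(x)+\Theta_0(x,3r_0-r_k)-\frac12\sum_{j=0}^{k-1}\Theta_j(x,r_j+r_k)-\Theta_k(x,2r_k).
\]
We construct smooth divergence-free fields $u_0=u,u_1,u_2,\dots$ such that
\begin{gather}
|u_k|\le(c_k)_+,\qquad u_k=0\ \text{ on }\{u_k^*=0\},\label{eq:ind}\\
u_{k+1}=\varphi_{k+1}*(u_k+w_k),\qquad|w_k|\lesssim\Theta_k(\cdot,r_k).\label{eq:inc}
\end{gather}
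For $k=0$, \eqref{eq:ind} holds because $c_0=u_0^*=|u|$.

\smallskip
\emph{Step 1. Definition of $u_{k+1}$.} Let $\rho:=r_{k+1}$. We use Lemma \ref{l:slow} for $u_k$, with all lengths multiplied by $\rho$. For a cell $q$ of side $\rho$, let $q^+:=\{\dist(\cdot,q)<3\rho\}$ and
\[
\beta_q:=\rho^{2-d}\mu(q^+),\qquad\gamma_q:=r_k^{2-d}\mu\bigl(\{\dist(\cdot,q)<r_k/2\}\bigr),\qquad
\alpha_q:=\begin{cases}\beta_q&\text{if }\beta_q>\gamma_q/4,\\0&\text{otherwise.}\end{cases}
\]
Each point lies in at most $7^d$ sets $q^+$. Consider the cells that meet a given closed cube of side $3\ell\rho$. The union of their sets $q^+$ lies within distance $(3\ell+4)\rho<r_k/2$ of each of these cells. Hence $\sum\beta_q\le7^dT^{d-2}\min\gamma_q$, where the sum and the minimum run over these cells. So at most $4\cdot7^dT^{d-2}\le\theta\ell^{d-1}$ of them have $\alpha_q>0$, and the family $\{q:\alpha_q>0\}$ is sparse. Similarly, since $(L+4)\rho\le r_k/2$,
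\begin{equation}\label{eq:Sigma}
\Sigma(y)\le7^dT^{d-2}\,\Theta_k(y,r_k/2).
\end{equation}
Let $\tilde u_k$ be the field given by Lemma \ref{l:slow}. Set $w_k:=\tilde u_k-u_k$ and $u_{k+1}:=\varphi_{k+1}*\tilde u_k$. Then \eqref{eq:inc} holds.

\smallskip
\emph{Step 2. Proof of \eqref{eq:ind} for $k+1$.} Fix $x$ and put
\[
A:=\Theta_k(x,r_k+\rho),\qquad B:=\Theta_{k+1}(x,2\rho),\qquad\Gamma:=c_{k+1}(x)-\tfrac12A+B .
\]
Let $|z-x|_\infty\le r_k-\rho$. Then $u_k^*(z)\le u_{k+1}^*(x)$, and
\[
Q_{3r_0-r_k}(z)\subset Q_{3r_0-\rho}(x),\qquad Q_{r_j+r_k}(z)\supset Q_{r_j+\rho}(x)\quad\text{for }j\le k .
\]
Consequently $c_k(z)\le\Gamma$, and $|u_k(z)|\le\Gamma_+$.

Now let $y\in Q_\rho(x)$, outside a null set, and let $q$ be a cell containing $y$. Since $(4L+1)\rho\le r_k-\rho$, the previous bounds apply to all $z\in Q_{4L\rho}(y)$. If $\Gamma\le0$ or $u_{k+1}^*(x)=0$, then $u_k=0$ in this cube, and $\tilde u_k(y)=0$ by Lemma \ref{l:slow}(iii).

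Otherwise $\lambda_q\le\Gamma$. We also have $\beta_q\ge B$ and $\gamma_q\le A$, so that $\alpha_q\ge B-A/4$. By \eqref{eq:Sigma} and \eqref{eq:ell}, $C_2\ell^{1-d}\Sigma(y)\le A/4$. Lemma \ref{l:slow}(ii) shows that either $\tilde u_k(y)=0$ or
\[
|\tilde u_k(y)|\le\Gamma-B+\tfrac14A+\tfrac14A=c_{k+1}(x).
\]
Since $u_{k+1}(x)$ is an average of $\tilde u_k$ over $Q_\rho(x)$, we obtain \eqref{eq:ind} for $k+1$.

\smallskip
\emph{Step 3. The fields $u_N$ vanish near $K$ for large $N$.} By \eqref{eq:ind}, there is $C_3=C_3(d)$ such that
\begin{equation}\label{eq:final}
|u_N(x)|\le\Bigl(\max_{\overline Q_{r/2}(x)}|u|+C_3U_r^\mu(x)-\frac12\sum_{j=0}^N\Theta_j(x,r_j)\Bigr)_+ .
\end{equation}
This gives (ii) for $u_N$ if $\Lambda\ge C_3$. If $u=0$ in $Q_r(x)$, then by \eqref{eq:ind} every $u_N$ vanishes in $Q_{r/2}(x)$. This gives (i).

Splitting the integral for $U^\mu(x)$ into the shells $Q_{r_j}(x)\setminus Q_{r_{j+1}}(x)$ and the complement of $Q_{r_0}(x)$, we find
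\[
U^\mu(x)\lesssim U_r^\mu(x)+\sum_{j=0}^\infty\Theta_j(x,r_j).
\]
Hence, for $\Lambda=\Lambda(d)$ large enough, the second alternative in \eqref{eq:alt} implies that for some $N_x$
\[
\frac12\sum_{j=0}^{N_x}\Theta_j(x,r_j)>\sup_{Q_r(x)}|u|+C_3U_r^\mu(x).
\]
The functions $\Theta_j(\cdot,r_j)$ are lower semicontinuous and $U_r^\mu$ is continuous. So by \eqref{eq:final}, all $u_N$ with $N\ge N_x$ vanish in a fixed neighbourhood of $x$. Since $K$ is compact, there is $N\ge1$ such that $\tilde u:=u_N$ vanishes near $K$.

\smallskip
\emph{Step 4. The energy.} Let $\psi:=\varphi_1*\dots*\varphi_N$, which is supported in $Q_r$. By \eqref{eq:inc},
\[
\tilde u-\psi*u=\sum_{k=0}^{N-1}\varphi_{k+1}*\dots*\varphi_N*w_k ,
\]
and this field has compact support. The Fourier transforms satisfy $|\hat\varphi_j|\le1$ and
\[
\sum_{k\ge0}r_k^2|\xi|^2|\hat\varphi_{k+1}(\xi)|^2\lesssim\sum_{k\ge0}\min\bigl(r_k|\xi|,(r_k|\xi|)^{-1}\bigr)^2\lesssim1 .
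\]
Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{eq:inc} give
\begin{align*}
\|\nabla(\tilde u-\psi*u)\|_2^2&\lesssim\sum_kr_k^{-2}\|w_k\|_2^2\lesssim\sum_kr_k^{2-2d}\int\mu(Q_{r_k}(x))^2\,dx\\
&\lesssim\iint\sum_kr_k^{2-d}\,\1_{|y-y'|_\infty<2r_k}\,d\mu(y)\,d\mu(y')\lesssim\cE(\mu).
\end{align*}
This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cap}]
Let $|\xi|=1$. If $\phi$ is a competitor in \eqref{eq:cap}, then $\xi\cdot\phi$ is a competitor for $\Cp(K)$. This gives the lower bound.

For the upper bound, let $t>0$ and let $\mu$ be $3\Lambda$ times the measure in \eqref{eq:equil} for $F=K$. Take $r$ so large that $U_r^\mu\le1$. Then \eqref{eq:alt} holds on $K$ for $u\equiv\xi$. Since $\psi*u=\xi$, the field $\phi:=\xi-\tilde u$ is a competitor in \eqref{eq:cap}, and $\|\nabla\phi\|_2^2\lesssim\cE(\mu)\lesssim\Cp(K)+t$. Let $t\downarrow0$. The last assertion follows from the two bounds and the subadditivity of $\Cp$.
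\end{proof}

\section{Auxiliary results}\label{s:aux}

\begin{lem}\label{l:lln}
There are random matrices $\bM_m$ and $\bM^m$ such that the following holds almost surely. For all $m\in\N$ and all continuous $\zeta$ with compact support in $D$, as $\eps\downarrow0$,
\[
\eps^d\sum_{i\in G_m^\eps}\zeta(x_i)\cdot\M(K_i)\zeta(x_i)\to\int\zeta\cdot\bM_m\zeta,\qquad
\eps^d\sum_{i\in G_m^\eps}\zeta(x_i)\cdot\M(K_i^m)\zeta(x_i)\to\int\zeta\cdot\bM^m\zeta .
\]
If $C_0=\infty$, the smallest eigenvalue of $\bM_m$ tends to infinity as $m\to\infty$. If $C_0<\infty$, then $\bM_m\to\bM$, $\bM^m\to\bM$, and
\begin{equation}\label{eq:tail}
\eta_m:=\limsup_{\eps\downarrow0}\ \eps^d\sum_{x_i\in D,\ i\notin G_m}\Cp(K_i)\longrightarrow0\qquad\text{as }m\to\infty .
\end{equation}
\end{lem}

\begin{lem}\label{l:flat}
Let $u$ be admissible, let $\rho>0$, and let $\xi$ be the mean of $u$ on the annulus $\mathcal A:=B_{2\rho}(x)\setminus\overline B_\rho(x)$. There is an admissible $\hat u$ with $\hat u=\xi$ in $B_\rho(x)$, $\hat u=u$ outside $B_{2\rho}(x)$, and
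\[
\|\nabla\hat u\|_{L^2(\mathcal A)}\lesssim\|\nabla u\|_{L^2(\mathcal A)},\qquad\|\hat u\|_{L^\infty(\mathcal A)}\lesssim\|u\|_{L^\infty(\mathcal A)} .
\]
If $s\ge2\rho$ and $\bar u$ is the mean of $u$ on $B_s(x)$, then
\begin{equation}\label{eq:mean}
|\xi-\bar u|^2\lesssim\rho^{2-d}\int_{B_s(x)}|\nabla u|^2 .
\end{equation}
The same holds with $H^1_{\mathrm{loc}}$ regularity in place of smoothness.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:lln}]
Let $g_i\ge0$ be weights that depend measurably and shift-covariantly on the process. Then $Y_k:=\sum_{z_i\in k+[0,1)^d}g_i$, $k\in\Z^d$, is a stationary random field. Suppose first that $Y_0$ is integrable. The multiparameter ergodic theorem \cite[Section 6.2]{Krengel} states that $\eps^d\sum_{\eps k\in P}Y_k\to|P|\langle Y_0\mid\cI\rangle$ almost surely, for every box $P$ with a corner at the origin. By inclusion--exclusion this holds for all boxes with rational corners simultaneously. Approximating by step functions, we get almost surely
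\begin{equation}\label{eq:erg}
\eps^d\sum_ig_i\,\zeta(x_i)\to\langle Y_0\mid\cI\rangle\int\zeta\qquad\text{for all }\zeta\in C_c(\R^d).
\end{equation}
If $Y_0$ is not integrable, we multiply by the indicators of the invariant events $\{\langle Y_0\mid\cI\rangle\le N\}$. Thus \eqref{eq:erg} holds on $\{\langle Y_0\mid\cI\rangle<\infty\}$.

We apply this to $g_i=\xi\cdot\M(K_i)\xi\,\1_{i\in G_m}$ and to $g_i=\xi\cdot\M(K_i^m)\xi\,\1_{i\in G_m}$, for which $Y_0$ is bounded. By polarization we obtain the first two limits, with $\bM_m$ and $\bM^m$ the corresponding conditional expectations. On $\{C_0<\infty\}$, the choice $g_i=\Cp(K_i)\1_{i\notin G_m}$ bounds $\eta_m$ by $C(D)\langle Y_0\mid\cI\rangle$.

As $m\to\infty$, the first two weights converge to $\xi\cdot\M(K_i)\xi$ and the third converges to $0$. By Theorem \ref{t:cap} and the definition of $G_m$, all three are bounded by a constant times $\Cp(K_i)$. The assertions for $C_0<\infty$ follow by conditional dominated convergence on the events $\{C_0\le N\}$. The assertion for $C_0=\infty$ follows from $\xi\cdot\M(K_i)\xi\ge\Cp(K_i)|\xi|^2$ and monotone convergence.
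\end{proof}

\begin{proof}[Proof of Lemma \ref{l:flat}]
By scaling we may take $x=0$ and $\rho=1$. Let $\chi$ be smooth, equal to $0$ near $\overline B_1$ and to $1$ near $\R^d\setminus B_2$. In case (P), set $\hat u:=\xi+\chi(u-\xi)$. In case (S), subtract from this expression the field $\mathcal B(\nabla\chi\cdot(u-\xi))$, where $\mathcal B$ is Bogovski\u{\i}'s operator on $\mathcal A$ \cite[Section III.3]{Galdi}. This operator is a right inverse of the divergence on functions with mean zero. It is bounded from $L^q$ to $W_0^{1,q}$ for all $1<q<\infty$, and it preserves $C_c^\infty(\mathcal A)$. The function $\nabla\chi\cdot(u-\xi)$ has mean zero because $\dv u=0$. The first estimate follows from the case $q=2$ and Poincar\'e's inequality. The second follows from the case $q=2d$ and Morrey's embedding. Finally, H\"older's inequality gives $|\xi-\bar u|\lesssim\rho^{(2-d)/2}\|u-\bar u\|_{L^{2d/(d-2)}(B_s)}$, and \eqref{eq:mean} follows from the Sobolev--Poincar\'e inequality.
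\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire} G. Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. I}, Arch. Rational Mech. Anal. \textbf{113} (1990), 209--259.

\bibitem{AB} N. Ansini and A. Braides, \emph{Asymptotic analysis of periodically-perforated nonlinear media}, J. Math. Pures Appl. \textbf{81} (2002), 439--451.

\bibitem{Bastug} M. Ba\c{s}tu\u{g}, \emph{Homogenization of the random Neumann sieve problem under minimal assumptions on the size of the perforations}, arXiv:2512.14384.

\bibitem{BWGH} J. Blawzdziewicz, E. Wajnryb, J. A. Given and J. B. Hubbard, \emph{Sharp scalar and tensor bounds on the hydrodynamic friction and mobility of arbitrarily shaped bodies in Stokes flow}, Phys. Fluids \textbf{17} (2005).

\bibitem{Bresch} D. Bresch, \emph{On bounds of the drag for Stokes flow around a body without thickness}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 665--679.

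\bibitem{CaMe} L. A. Caffarelli and A. Mellet, \emph{Random homogenization of an obstacle problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 375--395.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vols. II and III, Pitman, 1982.

\bibitem{DFZ} F. Deangelis, M. Focardi and C. I. Zeppieri, \emph{Stochastic homogenization of fractional obstacle problems}, arXiv:2604.09896.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{Giunti} A. Giunti, \emph{Convergence rates for the homogenization of the Poisson problem in randomly perforated domains}, arXiv:2007.13386.

\bibitem{GH} A. Giunti and R. M. H\"ofer, \emph{Homogenisation for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 1829--1868.

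\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations \textbf{43} (2018), 1377--1412; arXiv:1803.10214.

\bibitem{Krengel} U. Krengel, \emph{Ergodic theorems}, de Gruyter, 1985.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Homogenization of partial differential equations}, Birkh\"auser, 2006.

\bibitem{Mazya} V. G. Maz'ja, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan, \emph{Diffusion in regions with many small holes}, Stochastic differential systems, Lecture Notes in Control and Information Sci. \textbf{25}, Springer, 1980, 190--206.

\bibitem{Sato} N. Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579.

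\bibitem{SZZ} L. Scardia, K. Zemas and C. I. Zeppieri, \emph{Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations}, Probab. Theory Related Fields (2025).

\bibitem{Strang} G. Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

\end{thebibliography}

\end{document}
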